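\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Rey}{\mathit{Re}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\I}{\int_{\mathcal V}}
\newcommand{\Prim}{\mathcal{P}}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\textbf{Unavoidable extreme events in solutions of the hydrostatic primitive equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Gibbon and Holm (2009) argued that the viscous hydrostatic primitive equations (HPE) leave room for front-like events on a length scale $\Rey^{-1}$, but did not show that any such event takes place. Here it is proved that extreme events must take place. The setting is a vertical slice with rotation, buoyancy and heating. For an explicit open set of smooth data independent of $\Rey$, and for every large $\Rey$, second derivatives of the velocity reach size $c\Rey$ within a fixed time. Without rotation and buoyancy the event is identified and the estimates are two-sided. It is a front with a velocity jump of order one and a width of order $\Rey^{-1}$, the strong gradients fill a space-time volume of order $\Rey^{-1}$, and $\iint|u_x|^{r}\asymp\Rey^{r-1}$ for every $r\ge2$. In particular, energy and enstrophy are both dissipated anomalously. The constant in the condition on the data is optimal.
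\end{abstract}

\section{Review of extreme events \& small scales in the primitive equations}

The hydrostatic primitive equations underlie most models of the atmosphere and the oceans. Their viscous form has global strong solutions, by the theorem of Cao and Titi \cite{CT07} (see also \cite{Kob06}), so a front in such a model always has a positive thickness. Anyone who has to resolve it needs to know how thin it becomes when the Reynolds number $\Rey$ is large.

Gibbon and Holm \cite{GH09} approached this question through the hydrostatic vorticity $\bzeta=\operatorname{curl}(u,v,0)$. Their main theorem bounds a space-time integral of second derivatives of the velocity and temperature by powers, up to the sixth, of local Reynolds and Rayleigh numbers. From it they inferred that there \emph{may} be a set $\mathbb S^-$ on which second derivatives are very large and the local length scale falls to $\Rey^{-1}$. An upper bound cannot force this to happen, and they pointed out that it gives no information on the size or shape of the set. Their later estimate of the mean range of scales \cite{GH11} is also an upper bound, as is Kashiwabara's recent single-exponential $H^1$ estimate \cite{Kash26}.

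Evidence in the other direction has come mostly from the inviscid equations. Frontogenesis in a vertical slice goes back to Hoskins and Bretherton \cite{HB72}. Finite-time blow-up was proved by Cao, Ibrahim, Nakanishi and Titi \cite{CINT15} and by Wong \cite{Wong15}, using Riccati-type arguments on a distinguished vertical line. Collot, Ibrahim and Lin \cite{CIL24} described the shock that forms there near the boundary; see also \cite{CA22} for a different approach to breakdown. These results do not determine what a slightly viscous solution does, not least because the inviscid problem is ill-posed in Sobolev spaces \cite{Ren09}.

The closest viscous result is that of Bardos, Boutros and Titi \cite{BBT26}. They consider a two-dimensional half-space with horizontal viscosity only and a \emph{prescribed} pressure, taken to be zero in their main theorem. The boundary velocity then solves the Burgers equation exactly. They prove that, whenever this velocity is initially non-constant, either the energy or the enstrophy is dissipated anomalously, in the sense of a positive $\limsup$.

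The present paper also views the boundary velocity as a Burgers flow, but in the layer of finite depth used in \cite{GH09}. There the pressure is an unknown and the boundary equation does not close. No useful pointwise bound on the pressure gradient is available, and vertical viscosity, rotation and buoyancy all act on the boundary flow. The way round this is the classical identity (see e.g.\ \cite{Bren99}) that the dynamic pressure is minus the vertical mean of $u^2$. It is therefore non-positive, and its horizontal mean is controlled by the energy. These two facts yield a Riccati inequality for the maximum of the boundary velocity potential, which can be satisfied for long only if the viscous terms are of order one.

The results are stated in \S\ref{events}. Theorem \ref{thm1} turns the possibility raised in \cite{GH09} into a necessity for rotating, stratified, heated slice flows. Theorem \ref{thm2} shows, for homogeneous non-rotating flows, that the scale $\Rey^{-1}$ is attained and is exactly the width of the fronts. It also determines the order of magnitude of the extreme set, and proves both dissipation anomalies with a positive $\liminf$. The exponents are those known for the scalar Burgers equation \cite{Bir01,Bor14}. All the flows considered are solutions of the three-dimensional HPE that do not depend on $y$, and `open' always refers to this class.

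\section{Formulating the equations in a vertical slice}\label{form}

\begin{table}[ht]
\centering
\begin{tabular}{||l|c|c||}\hline
\textit{Quantity} & \textit{Symbol} & \textit{Definition}\\\hline\hline
Viscosity, diffusivity & $\nu,\ \kappa$ & $\nu=\Rey^{-1},\ \kappa=\nu/\sigma$\\\hline
Horizontal velocity & $\bv$ & $(u,v)$\\\hline
Cross-front shear & $\omega$ & $u_z$\\\hline
Vertical and horizontal means & $\overline g,\ \av g$ & $\int_0^1g\,dz,\ \int_{\mathbb T}g\,dx$\\\hline
Oscillation in space & $\osc g$ & $\max g-\min g$\\\hline
Velocities on $z=0$ & $b,\ \beta$ & $u(x,0,t),\ v(x,0,t)$\\\hline
Boundary potential & $\psi$ & $\psi_x=b-\av b,\ \av\psi=0$\\\hline
\end{tabular}
\caption{Notation. A subscript $0$ denotes an initial value.}
\end{table}

\subsection{The slice equations}

Let $\mathcal V=\mathbb T\times(0,1)$ with $\mathbb T=\mathbb R/\mathbb Z$, and put $\Dt=\partial_t+u\partial_x+w\partial_z$ and $\Delta=\partial_x^2+\partial_z^2$. For flows independent of $y$ the dimensionless HPE are
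\begin{align}
\Dt u-fv+p_x&=\nu\Delta u, & \Dt v+fu&=\nu\Delta v,\label{mom}\\
\Dt\theta&=\kappa\Delta\theta+q, & p_z=\theta,\quad u_x+w_z&=0,\label{temp}
\end{align}
with
\begin{equation}\label{bc}
u_z=v_z=\theta_z=w=0\qquad\text{on } z=0,1 .
\end{equation}
These are the equations and boundary conditions of \cite{GH09}. In the notation used there, $f=\varepsilon^{-1}$ is the inverse Rossby number, $w$ stands for $\varepsilon w$, and $\theta=-a_0\Theta/\varepsilon$ is the buoyancy; $p$ and $q$ are rescaled accordingly. The value $f=0$ is allowed. As $\Rey\to\infty$ we hold fixed $f\ge0$, the Prandtl number $\sigma$, the smooth source $q(x,z,t)$ and the initial data.

Data $(u_0,v_0,\theta_0)$ are called \emph{admissible} if they are smooth, their $z$-derivatives vanish on $z=0,1$, and $\overline u_0$ is constant. They launch a unique global strong solution \cite{CT07}; for horizontally periodic layers and higher regularity see \cite{HHK16,GGHHK20}. By parabolic regularity the solution is smooth up to the boundary for $t>0$, and $u,v,\theta$ and their first spatial derivatives are continuous down to $t=0$. The mean $\overline u$ depends on $t$ alone.

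The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are taken over $\mathcal V$. The norms $|\cdot|_1$, $|\cdot|_2$ and $|\cdot|_\infty$ are taken over $\mathbb T$, and are evaluated on $z=0$ when the function depends on $z$. Differentiating the first of (\ref{mom}) in $z$ gives
\begin{equation}\label{vort}
\Dt\omega-\nu\Delta\omega=S:=fv_z-\theta_x,\qquad \omega=0\ \text{ on } z=0,1 .
\end{equation}
For slice flows $\operatorname{curl}\bzeta=(-u_{zz},\,-\Delta v,\,u_{xz})$. Hence $|\nabla\omega|\le|\operatorname{curl}\bzeta|$, and lower bounds on $\nabla\omega$ are lower bounds on the dissipative term in the enstrophy estimate of \cite{GH09}.

\subsection{The boundary potential \& the class of data}

For a function $g$ on $\mathbb T$ let
\begin{equation}
\Prim g(x)=\int_0^1\big(s-\tfrac12\big)\,g(x+s)\,ds .
\end{equation}
This is the zero-mean primitive of $g-\av g$. It annihilates constants, satisfies $\Prim g_x=g-\av g$, and obeys
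\begin{equation}\label{Pbd}
|\Prim g|_\infty\le\min\Big\{\tfrac12|g|_1,\ \tfrac1{\sqrt{12}}|g|_2,\ \tfrac18\osc g\Big\}.
\end{equation}
The boundary potential is $\psi=\Prim b$. Given a time $T>0$, define
\begin{gather}
\Psi_0=\max_x\psi(x,0),\qquad \vartheta=\osc\theta_0+\int_0^T\osc q\,dt,\\
\Lambda=\|\bv_0\|_2^2+\tfrac32\vartheta+\tfrac18f\osc\beta_0+\tfrac16f^2 .
\end{gather}
The condition to be imposed on the data is
\begin{equation}\label{cond}
\Psi_0>\sqrt{\Lambda/6}+\frac1{3T}.
\end{equation}
It asks for a flow along the lower boundary that is strong in comparison with the bulk flow, the rotation and the buoyancy contrast. No symmetry, convexity or analyticity is involved. The strength of a front is measured by the largest convergent velocity jump across a distance $\Rey^{-1}$:
\begin{equation}\label{Jdef}
J(t)=\max\big\{b(x,t)-b(x+s,t)\,:\ x\in\mathbb T,\ 0\le s\le\nu\big\}\ \ge0 .
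\end{equation}

\section{Fronts \& their interpretation}\label{events}

Positive constants $c,C,\Rey_0,\dots$ may depend on the data, $q$, $f$, $\sigma$ and $T$, but never on $\Rey$.

\begin{theorem}\label{thm1}
Let admissible data satisfy (\ref{cond}). Then for every $\Rey\ge\Rey_0$
\begin{equation}\label{main}
\int_0^T\Big\{3J+\tfrac32J^2+\tfrac12\nu\,|u_{zz}|_1+\tfrac14fT\nu\,|v_{zz}|_\infty\Big\}\,dt>\frac1{6T}.
\end{equation}
Consequently
\begin{equation}\label{point}
\sup_{0<t\le T}\|\nabla\bv_z\|_\infty\ \ge\ \Rey\,\min\Big\{1,\ \frac1{T^2(15+2fT)}\Big\}
\end{equation}
and
\begin{equation}\label{integ}
\int_0^T\Big\{\|\nabla\omega\|_2^2+f\,|v_{zz}|_\infty\Big\}\,dt\ \ge\ c\,\Rey .
\end{equation}
\end{theorem}

\noindent\textbf{Remark 1:} Condition (\ref{cond}) is open in the uniform norm. It is satisfied, for example, by
\begin{equation}\label{example}
u_0=A\sin(2\pi x)\,(\cos\pi z+\cos2\pi z),\qquad v_0=0,\qquad T=15/A,
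\end{equation}
whenever $A>0$ and $f^2+9\vartheta\le A^2/30$. Indeed $\Psi_0=A/\pi>0.318A$, whereas $\sqrt{\Lambda/6}<0.291A$ and $1/(3T)<0.023A$.

The data satisfying (\ref{cond}) are also dense in $L^2$ among admissible data, for every $f$, $q$ and $T$. To see this, add $A\sin(2\pi x)g(z/\eta)$ to $u_0$, where $g$ is smooth, equals $1$ near $0$, has support in $[0,1)$ and has zero integral. Take $A$ large and then $\eta$ small.

\medskip
\noindent\textbf{Remark 2:} Inequality (\ref{main}) offers two kinds of event. Either a velocity jump of order one forms across a distance $\Rey^{-1}$, or the vertical viscous force on the stress-free boundary becomes of order one. The last two terms come solely from the vertical viscosity. If $\nu\partial_z^2$ is deleted from (\ref{mom}), the same proof gives (\ref{main}) without them for every classical solution. In that model the front is forced even with rotation and buoyancy.

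\medskip
With full viscosity, the second kind of event can be excluded for homogeneous non-rotating flows. The estimates then become two-sided.

\begin{theorem}\label{thm2}
Let $f=0$, $q=0$ and $\theta_0=\text{const}$. Let the data be admissible, with
\begin{equation}\label{cond2}
6\Psi_0^2>\|u_0\|_2^2,\qquad 3T\big(\Psi_0-\|u_0\|_2/\sqrt6\big)>1 .
\end{equation}
Put $\Omega=\|\omega_0\|_\infty$, $j=[36T^2(2+\Omega)]^{-1}$ and $d=j/(4\Omega)$. Then the following hold for every $\Rey\ge\Rey_0$.
\begin{enumerate}
\item[(i)] There is a set $\mathcal T\subset[0,T]$ of measure at least $jT/\Omega$ such that for each $t\in\mathcal T$ there are points $x_1<x_2\le x_1+\Rey^{-1}$ with
\[
u(x_1,z,t)-u(x_2,z,t)\ge j/2\qquad\text{for all }0\le z\le d .
\]
\item[(ii)] No such front is thinner than $c\Rey^{-1}$, because $\|u_x\|_\infty\le2\|\partial_xu_0\|_\infty+3\Omega^2\Rey$ at all times. For $t\in\mathcal T$, both $\|u_x\|_\infty$ and $\|w\|_\infty$ lie between $c\Rey$ and $C\Rey$.
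\item[(iii)] The extreme set $\mathbb S=\{(x,z,t)\in\mathcal V\times[0,T]:-u_x\ge\frac14j\Rey\}$ satisfies $c\Rey^{-1}\le|\mathbb S|\le C\Rey^{-1}$.
\item[(iv)] For every $r\ge2$,
\[
c_r\Rey^{r-1}\le\int_0^T\!\!\I|u_x|^r\,dV dt\le C_r\Rey^{r-1},\qquad
c\Rey\le\int_0^T\|u_{xz}\|_2^2\,dt\le C\Rey .
\]
In particular $\|u\|_2^2$ and $\|\omega\|_2^2$ both decrease by at least $c$ during $[0,T]$.
\item[(v)] There is $\eta_0=\eta_0(u_0,T)>0$ such that, if $\|v_0-\omega_0\|_2\le\eta_0$, the vertical vorticity $\omega_3=v_x$ satisfies
\[
\sup_{0<t\le T}\|\partial_x\omega_3\|_\infty\ge c\Rey^2,\qquad\int_0^T\|\partial_x\omega_3\|_2^2\,dt\ge c\Rey^3 .
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark 3:} The constant $6$ in (\ref{cond2}), and hence in (\ref{cond}), cannot be increased. If $A_t=\nu(A_{xx}-\pi^2A)$, then
\[
u=A(x,t)\cos\pi z,\qquad w=-\pi^{-1}A_x\sin\pi z,\qquad p=-\tfrac12A^2
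\]
is an exact solution with $f=v=\theta=0$. All its derivatives are bounded uniformly in $\Rey$. Let the smooth periodic datum $A_0$ tend to $x-\frac12$ in $L^2(0,1)$. Then $\Psi_0\to\frac1{12}$ and $\|u_0\|_2^2\to\frac1{24}$, so that $6\Psi_0^2/\|u_0\|_2^2\to1$.

\medskip
\noindent\textbf{Remark 4:} The local length scale of \cite{GH09} is modelled on the Kraichnan length $\ell$, defined by $\ell^{-6}=\nu^{-2}|\nabla\omega_3|^2$. Part (v) says that $\ell\le C\Rey^{-1}$ somewhere, which is the scale proposed there.\footnote{We use the Kraichnan form. The formula displayed for $\lambda_H$ in \cite{GH09} lacks the factor $\Rey^2$ that this form, and the rescaling in their proof, produce.} Admissible functions $v_0$ are dense in $L^2$, so (v) applies to a non-empty open set of data. We do not identify $\mathbb S$ with the set $\mathbb S^-$ of \cite{GH09}. The inequality defining $\mathbb S^-$ contains $w^6$, which was expected to be negligible, whereas (ii) shows that $w$ is of order $\Rey$ at a front.

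\medskip
\noindent\textbf{Remark 5:} Given a solution with $f=0$ and $v=0$, setting $v=-fx$ and replacing $p$ by $p-\frac12f^2x^2$ gives a solution for any $f$. Parts (i)--(iv) therefore hold at every Rossby number on a (non-periodic) background shear of zero absolute vorticity.

\subsection{Proof of Theorem \ref{thm1}}

Choose $\Rey_0\ge\max\{1,4T/\sigma\}$ so large that
\begin{equation}\label{Re0}
\Rey^{-1}\big(\osc b_0+\log\Rey\big)\le\Psi_0-\sqrt{\Lambda/6}-\frac1{3T}\qquad\text{for all }\Rey\ge\Rey_0 .
\end{equation}
In particular $\nu\le1$ and $\kappa T\le\frac14$.

\subsubsection{The evolution of the energy and the buoyancy}

\begin{lemma}\label{lem1}
For $0\le t\le T$ we have $\osc\theta\le\vartheta$ and
\begin{equation}\label{energy}
\|\bv(t)\|_2^2+2\nu\int_0^t\|\nabla\bv\|_2^2\,ds\le\|\bv_0\|_2^2+\vartheta,\qquad
\kappa\int_0^t\|\nabla\theta\|_2^2\,ds\le\vartheta^2 .
\end{equation}
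\end{lemma}
\textbf{Proof:} The first claim is the maximum principle for (\ref{temp}). Next, $-\I up_x\,dV=\I w\theta\,dV$, and the same term arises when the equation for $\theta$ is multiplied by $z-\frac12$ and integrated. Hence
\[
\frac d{dt}\Big\{\tfrac12\|\bv\|_2^2-\I(z-\tfrac12)\theta\,dV\Big\}+\nu\|\nabla\bv\|_2^2
=\kappa\big\langle\theta|_{z=1}-\theta|_{z=0}\big\rangle-\I(z-\tfrac12)q\,dV .
\]
For any $g$ we have $|\I(z-\frac12)g\,dV|\le\frac18\osc g$. Integration in time therefore bounds $\frac12\|\bv\|_2^2+\nu\int_0^t\|\nabla\bv\|_2^2\,ds$ by
\[
\tfrac12\|\bv_0\|_2^2+\tfrac14\vartheta+\kappa T\vartheta\le\tfrac12\big(\|\bv_0\|_2^2+\vartheta\big).
\]
Finally, $\theta'=\theta-\I\theta\,dV$ satisfies $\frac12\frac d{dt}\|\theta'\|_2^2+\kappa\|\nabla\theta\|_2^2\le\vartheta\osc q$ and $\|\theta'(0)\|_2\le\osc\theta_0$. This gives the last claim. \hfill$\square$

\subsubsection{The evolution of the boundary potential}

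Define the friction term
\begin{equation}
F(t)=\tfrac12\nu\,|u_{zz}|_1+\tfrac14f\nu\int_0^t|v_{zz}|_\infty\,ds .
\end{equation}

\begin{lemma}\label{lem2}
At every point of $\mathbb T\times(0,T]$,
\begin{equation}\label{HJ}
\psi_t+\av b\psi_x+\tfrac12\psi_x^2-\nu\psi_{xx}\ \ge\ 6\big(\max_x\psi\big)^2-\Lambda-F(t).
\end{equation}
\end{lemma}
\textbf{Proof:} The vertical mean of the first of (\ref{mom}) is $\overline u_t+\partial_x\overline{u^2}-f\overline v+\overline p_x=0$. Hydrostatic balance gives $\overline p=p|_{z=0}+\Pi$, where $\Pi=\int_0^1(1-z)\theta\,dz$. Since $w=0$ on $z=0$, the equation for $u$ there reads
\[
b_t+bb_x-\nu b_{xx}=\partial_x\big(\overline{u^2}+\Pi\big)+f(\beta-\overline v)+\overline u_t+\nu u_{zz}|_{z=0}.
\]
Apply $\Prim$, recalling that $\overline u_t$ is independent of $x$ and that $b=\av b+\psi_x$. The left-hand side of (\ref{HJ}) is found to equal
\begin{equation}\label{RHS}
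\tfrac12|\psi_x|_2^2+\overline{u^2}-\|u\|_2^2+\big(\Pi-\av\Pi\big)+f\Prim\beta-f\Prim\overline v+\nu\Prim\big(u_{zz}|_{z=0}\big).
\end{equation}
The term $\overline{u^2}$, over which we have no pointwise control, is non-negative and can be dropped. Because $\psi=\Prim\psi_x$, (\ref{Pbd}) gives $\frac12|\psi_x|_2^2\ge6(\max\psi)^2$. Also $\osc\Pi\le\frac12\vartheta$ and
\[
f|\Prim\overline v|_\infty\le\tfrac1{\sqrt{12}}f\|v\|_2\le\|v\|_2^2+\tfrac1{48}f^2 .
\]
By (\ref{Pbd}) and Lemma \ref{lem1}, the expression (\ref{RHS}) is therefore at least
\begin{equation}\label{RHS2}
6(\max\psi)^2-\|\bv_0\|_2^2-\tfrac32\vartheta-\tfrac1{48}f^2-\tfrac18f\osc\beta-\tfrac12\nu|u_{zz}|_1 .
\end{equation}

It remains to estimate $\osc\beta$. With $\mathcal L=\partial_t+b\partial_x-\nu\partial_x^2$ we have $\mathcal L\beta=-fb+\nu v_{zz}|_{z=0}$. Let $\xi$ be the periodic solution of $\mathcal L\xi=-b$ with $\xi(\cdot,0)=0$. Then $n=1+\xi_x$ solves $n_t+(bn)_x=\nu n_{xx}$ with $n(\cdot,0)=1$, so $n\ge0$. A function of period one with $\xi_x\ge-1$ has $\osc\xi\le1$. Since $\mathcal L(\beta-f\xi)=\nu v_{zz}|_{z=0}$, the maximum principle yields
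\[
\osc\beta\le\osc\beta_0+f+2\nu\int_0^t|v_{zz}|_\infty\,ds .
\]
Insert this in (\ref{RHS2}) and use $\frac18+\frac1{48}<\frac16$. \hfill$\square$

\medskip
Evaluating (\ref{HJ}) at the maximum of $\psi$ would give information on $b_x$ at a single point. To detect a finite jump, the maximum is smoothed with the exponential weight familiar from Hopf's solution of the Burgers equation \cite{Hopf50}. Put
\begin{equation}
M(t)=\nu\log\av{e^{\psi/\nu}},\qquad \rho=e^{\psi/\nu}/\av{e^{\psi/\nu}} .
\end{equation}
By Jensen's inequality $0\le M\le\max\psi$.

\begin{lemma}\label{lem3}
For $0<t\le T$,
\begin{equation}\label{ric}
\frac{dM}{dt}\ge6M^2-\Lambda-E(t),\qquad E=3J+\tfrac32J^2+F .
\end{equation}
\end{lemma}
\textbf{Proof:} Let $Q=\av{\rho\psi_x^2}$. From $\nu\rho_x=\rho\psi_x$ we get $\av{\rho\psi_x}=0$ and $\nu\av{\rho\psi_{xx}}=-Q$. Averaging (\ref{HJ}) against $\rho$ gives
\[
\frac{dM}{dt}=\av{\rho\psi_t}\ge6M^2-\Lambda-F-\tfrac32Q .
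\]
It is thus enough to show that $Q\le J^2+2J$. At fixed $t$ define
\[
\phi(x)=\sup_{s\ge0}\big\{\psi_x(x-s)-Js/\nu\big\}.
\]
Repeated use of (\ref{Jdef}) gives $\psi_x(x-s)-\psi_x(x)\le J(1+s/\nu)$ for all $s\ge0$. Hence $\psi_x\le\phi\le\psi_x+J$. The function $\phi$ is periodic and Lipschitz. It satisfies $\phi(x+s)\ge\phi(x)-Js/\nu$ for $s\ge0$, so $\phi_x\ge-J/\nu$ almost everywhere. Therefore
\[
Q=\av{\rho\psi_x(\psi_x-\phi)}-\nu\av{\rho\phi_x}\le JQ^{1/2}+J\le\tfrac12Q+\tfrac12J^2+J .
\]
\hfill$\square$

\subsubsection{The friction on the boundary}

Write $Y=\int_0^T\|\nabla\omega\|_2^2\,dt$. The next estimate does not use (\ref{cond}). By reflection it also holds on $z=1$.

\begin{lemma}\label{lem4}
For every $0<\delta\le1$,
\begin{equation}\label{fric}
\nu\int_0^T|u_{zz}|_1\,dt\le\delta\|\omega_0\|_\infty+\delta^{3/2}Y+\nu\Big(\frac{TY}\delta\Big)^{1/2}+\Big(\delta T\int_0^T\|S\|_2^2\,dt\Big)^{1/2}.
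\end{equation}
\end{lemma}
\textbf{Proof:} Let $\chi=(1-z/\delta)_+$. Multiply (\ref{vort}) by $\chi\operatorname{sgn}\omega$, integrate over $z>\eta$, and use Kato's inequality $\operatorname{sgn}(\omega)\Delta\omega\le\Delta|\omega|$. Because $\omega=0$ on $z=0$, the product $\operatorname{sgn}(\omega)\,\omega_z$ evaluated at $z=\eta$ tends boundedly to $|\omega_z(x,0,t)|$ as $\eta\to0$. In the limit
\[
\frac d{dt}\I\chi|\omega|\,dV+\nu|\omega_z|_1\le\frac1\delta\int_{z<\delta}|w||\omega|\,dV+\frac\nu\delta\big\langle|\omega(\cdot,\delta,t)|\big\rangle+\int_{z<\delta}|S|\,dV .
\]
On each vertical line $|\omega|\le z^{1/2}\|\omega_z\|_{L^2_z}$. Since $\overline{u_x}=0$, we also have $|u_x|\le\|\omega_x\|_{L^2_z}$ and so $|w|\le z\|\omega_x\|_{L^2_z}$. The three terms on the right are therefore at most
\[
\delta^{3/2}\|\nabla\omega\|_2^2,\qquad\nu\delta^{-1/2}\|\nabla\omega\|_2,\qquad\delta^{1/2}\|S\|_2 .
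\]
Integrate in time and use the Cauchy--Schwarz inequality. \hfill$\square$

\subsubsection{A combination of the inequalities}

\textbf{Step 1:} We prove (\ref{main}). Initially $|\psi_x|\le\osc b_0$, so $\psi\ge\Psi_0-\nu\osc b_0$ on an interval of length $\nu$. Thus $M(0)\ge\Psi_0-\nu(\osc b_0+\log\Rey)$. With $a=\sqrt{\Lambda/6}$, (\ref{Re0}) gives $M(0)\ge a+1/(3T)$.

Suppose that $\int_0^TE\,dt\le1/(6T)$, and set
\[
m(t)=M(t)-a-\frac1{6T}+\int_0^tE\,ds .
\]
Then $m(0)\ge1/(6T)$ and $m\le M-a$. As long as $m>0$, Lemma \ref{lem3} gives
\[
\frac{dm}{dt}\ge6(M-a)(M+a)\ge6m^2 .
\]
So $m$ stays positive and $m(t)\ge1/(6(T-t))$. This is impossible, because $m\le\max\psi$ and the solution is bounded on $[0,T]$. Hence $\int_0^TE\,dt>1/(6T)$, which implies (\ref{main}).

\medskip
\noindent\textbf{Step 2:} We prove (\ref{point}). The constraint $\overline{u_x}=0$ gives $b_x=-\int_0^1(1-z)u_{xz}\,dz$. Therefore
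\begin{equation}\label{Jbd}
J\le\tfrac12\nu\|u_{xz}\|_\infty,\qquad J^2\le\nu|b_x|_2^2\le\tfrac13\nu\|u_{xz}\|_2^2 .
\end{equation}
Let $G=\nu\sup_{0<t\le T}\|\nabla\bv_z\|_\infty$. If $G\le1$, then (\ref{main}) gives $(\frac{19}8+\frac14fT)G>1/(6T^2)$, and (\ref{point}) follows.

\medskip
\noindent\textbf{Step 3:} We prove (\ref{integ}). By Lemma \ref{lem1},
\[
\nu\int_0^T\|S\|_2^2\,dt\le K:=f^2\big(\|\bv_0\|_2^2+\vartheta\big)+2\sigma\vartheta^2 .
\]
Fix $\eta\in(0,1]$ with $\eta\|\omega_0\|_\infty+(\eta TK)^{1/2}\le1/(6T)$. Use Lemma \ref{lem4} with $\delta=\eta\nu$, and write $X=\nu Y$. Then (\ref{main}) and (\ref{Jbd}) give
\[
(3TX)^{1/2}+X+\tfrac12(TX/\eta)^{1/2}+\tfrac14fT\nu\int_0^T|v_{zz}|_\infty\,dt>\frac1{12T}.
\]
Hence $X+f\nu\int_0^T|v_{zz}|_\infty\,dt\ge c$, which is (\ref{integ}). \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm2}}

Now $v$ is a passive scalar that does not affect $u$. Theorem \ref{thm1} may therefore be applied to the solution with $v=0$, for which $\Lambda=\|u_0\|_2^2$ and (\ref{cond}) is (\ref{cond2}). A Galilean transformation allows us to assume $\overline u=0$. It leaves $\Psi_0$ unchanged and does not increase $\|u_0\|_2$.

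Since $S=0$ in (\ref{vort}), the maximum principle and the $L^2$ estimates give
\begin{equation}\label{hom}
|\omega|\le\Omega,\qquad|u|\le\tfrac12\Omega,\qquad Y\le\tfrac12\Omega^2\Rey,\qquad\int_0^T\|\nabla u\|_2^2\,dt\le\tfrac12\|u_0\|_2^2\,\Rey .
\end{equation}
Lemma \ref{lem4} with $\delta=\nu^{3/4}$ then shows that the friction vanishes in the limit:
\begin{equation}\label{small}
\nu\int_0^T\big\langle|\omega_z(\cdot,0,t)|+|\omega_z(\cdot,1,t)|\big\rangle\,dt\le C\nu^{1/8}.
\end{equation}

\subsubsection{The existence and width of the front}

For large $\Rey$, (\ref{main}) and (\ref{small}) give $\int_0^T(3J+\frac32J^2)\,dt\ge1/(12T)$. Since $J\le\Omega$, this implies $\int_0^TJ\,dt\ge2jT$. The set $\mathcal T=\{t:J(t)\ge j\}$ thus satisfies $2jT\le jT+\Omega|\mathcal T|$. For $t\in\mathcal T$ choose $x_1,x_2$ attaining the maximum in (\ref{Jdef}). As $|u_z|\le\Omega$,
\[
u(x_1,z,t)-u(x_2,z,t)\ge j-2\Omega z\ge j/2\qquad(0\le z\le d).
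\]
Here $d\le\frac14$, because $j\le J\le\Omega$. This proves (i).

For (ii), write the equation for $u$ as
\[
u_t-\nu\Delta u=N:=2\,\overline{uu_x}-uu_x-w\omega .
\]
Since $w$ vanishes on both boundaries, $|w|\le\frac12\|u_x\|_\infty$. By (\ref{hom}), $\|N\|_\infty\le2\Omega\|u_x\|_\infty$. The Neumann heat semigroup satisfies
\[
\|\partial_xe^{\nu t\Delta}g\|_\infty\le\min\big\{\|g_x\|_\infty,\ (\pi\nu t)^{-1/2}\|g\|_\infty\big\}.
\]
Let $\tau=\pi\nu/(64\Omega^2)$, and let $G_*$ be the supremum of $\|u_x\|_\infty$ over any bounded interval $[0,t_*]$. For $t\le t_*$ apply Duhamel's formula starting from time $\max\{0,t-\tau\}$. The free term contributes at most $\|\partial_xu_0\|_\infty$ if $t\le\tau$, and at most $4\Omega^2/(\pi\nu)$ otherwise. The integral term contributes at most $4\Omega G_*(\tau/\pi\nu)^{1/2}=\frac12G_*$. Hence
\[
G_*\le2\|\partial_xu_0\|_\infty+3\Omega^2\Rey\le C_1\Rey,
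\]
which also bounds $\|w\|_\infty$.

For $t\in\mathcal T$, part (i) gives $\|u_x\|_\infty\ge\frac12j\Rey$. It also gives
\[
\int_{x_1}^{x_2}w(x,d,t)\,dx=\int_0^d\big\{u(x_1,z,t)-u(x_2,z,t)\big\}\,dz\ge\tfrac12jd,
\]
so that $\|w\|_\infty\ge\frac12jd\,\Rey$. This proves (ii).

\subsubsection{The size of the extreme set}

Fix $t\in\mathcal T$ and $0\le z\le d$. Let $\mu$ be the length of the set of $x$ at which $-u_x\ge\frac14j\Rey$. Then
\begin{equation}\label{length}
\tfrac12j\le\int_{x_1}^{x_2}(-u_x)\,dx\le\tfrac14j+C_1\Rey\,\mu,\qquad\text{so}\qquad\mu\ge\frac{j\nu}{4C_1}.
\end{equation}
Integration over $z$ and $t$ gives $|\mathbb S|\ge c\nu$. Chebyshev's inequality and the last of (\ref{hom}) give $|\mathbb S|\le8j^{-2}\|u_0\|_2^2\,\nu$. This proves (iii).

The first lower bound in (iv) follows by integrating over $\mathbb S$. The matching upper bound follows from $|u_x|^r\le(C_1\Rey)^{r-2}u_x^2$ and (\ref{hom}). Because $\overline{u_x}=0$, Poincar\'e's inequality gives $\|u_{xz}\|_2\ge\|u_x\|_2$. Together with the bound on $Y$, this proves the estimates for $u_{xz}$. Finally, the decreases of $\|u\|_2^2$ and $\|\omega\|_2^2$ equal $2\nu\int_0^T\|\nabla u\|_2^2\,dt$ and $2\nu Y$ respectively. This proves (iv).

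\subsubsection{The along-front velocity}

The functions $v$ and $\omega$ satisfy the same advection-diffusion equation, and $|v|\le\|v_0\|_\infty$. On the boundaries their difference $g=v-\omega$ has $g=v$ and $g_z=-\omega_z$. The $L^2$ estimate for $g$ and (\ref{small}) give
\begin{equation}\label{gest}
\nu\int_0^T\|\nabla g\|_2^2\,dt\le\tfrac12\|v_0-\omega_0\|_2^2+C\|v_0\|_\infty\,\nu^{1/8}.
\end{equation}
By (\ref{length}) with $z=0$, there is a set $B\subset\mathbb T\times[0,T]$ of measure exactly $c_2\nu$ on which $-b_x\ge\frac14j\Rey$. The constant $c_2$ depends only on $u_0$ and $T$. Let $B'$ be the union of the vertical lines above $B$. Since $|b_x|\le\|\omega_x\|_{L^2_z}$,
\[
\nu\int_{B'}\omega_x^2\,dVdt\ge c_3:=c_2j^2/16 .
\]
Take $\eta_0^2=c_3/4$. For large $\Rey$ the right-hand side of (\ref{gest}) is at most $c_3/4$, and the triangle inequality gives $\nu\int_{B'}v_x^2\,dVdt\ge c_3/4$. As $|B'|=c_2\nu$, it follows that
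\[
\sup_{B'}|v_x|\ge c\Rey,\qquad\int_{B'}v_x^4\,dVdt\ge c\Rey^3 .
\]
On each horizontal line we have Landau's inequality $\max v_x^2\le2\max|v|\max|v_{xx}|$. Integration by parts also gives $\av{v_x^4}\le9\max|v|^2\,\av{v_{xx}^2}$. Since $v$ is bounded, these two inequalities prove (v). \hfill$\blacksquare$

\section{Implications for simulations}

The scale $\Rey^{-1}$ proposed in \cite{GH09} is produced by the HPE from data as simple as the two-mode flow (\ref{example}). In the setting of Theorem \ref{thm2}, a grid that resolves the solution needs a horizontal spacing of order $\Rey^{-1}$ at the front. This is finer than the $\Rey^{-3/4}$ obtained from the mean enstrophy in \cite{GH11}. The two estimates are compatible, because the extreme set occupies only a fraction of order $\Rey^{-1}$ of space-time. Nevertheless that set carries a finite share of the dissipation, so the energy loss does not disappear as the viscosity is reduced.

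The fronts also limit the validity of the hydrostatic approximation. If $\alpha_a$ is the aspect ratio, Theorem \ref{thm2}(ii) says that the ratio of the largest dimensional vertical velocity to the horizontal velocity scale is of order $\alpha_a\Rey$. The vertical Reynolds number, neglected in \cite{GH09}, therefore exceeds the horizontal one once $\alpha_a\Rey$ is large. In that regime the front is narrower than the layer is deep. A smooth, large-scale initial state then leads within a fixed time to a flow that violates the scaling on which the HPE rest.

Several questions remain open. When vertical viscosity acts together with rotation or buoyancy, Theorem \ref{thm1} forces an extreme event but does not decide between the two kinds in Remark 2. Condition (\ref{cond}) does not cover weak, balanced flows at small Rossby number. The sign of the pressure used in Lemma \ref{lem2} is special to slice flows, and we have not shown that the fronts survive $y$-dependent perturbations of a size independent of $\Rey$. That sign is also lost in the non-hydrostatic equations, about which nothing is claimed here.

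\end{document}
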